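\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{Question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\NCM}{NCM}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\NN}{{\mathbb N}}
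\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bL}{\overline{\mathcal L}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\f}{{\bf f}}
\newcommand{\e}{{\bf e}}
\newcommand{\T}{{\bf T}}
\newcommand{\RG}{{\bf R}\Gamma}

\begin{document}

\title{Local rings with bounded relation type of parameter ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke asked whether the relation type of the parameter ideals of a complete equidimensional local ring is uniformly bounded. We determine all Noetherian local rings for which such a bound exists: they are the rings of polynomial type at most one. For a complete equidimensional ring this means that the non-Cohen-Macaulay locus has dimension at most one. The same condition is necessary and sufficient for a uniform bound on the regularity of the Rees algebras of parameter ideals, and for a uniform bound on their postulation numbers. In fixed dimension, our bounds are polynomial in the degrees of the deficiency modules. We also exhibit a four-dimensional complete local domain without bounded relation type, and show that no such domain has smaller dimension.
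\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

All rings in this paper are commutative and Noetherian. Unless we say otherwise, $(R,\mm)$ is a local ring of dimension $d\ge 1$. We write $\lambda$ for length.

A recurring problem in commutative algebra is to decide whether an invariant that is finite for each ideal is bounded on a whole class of ideals. We study this problem for the equations of Rees algebras. Let $Q=(x_1,\dots,x_d)$ be a {\sl parameter ideal}, that is, an ideal generated by a system of parameters (s.o.p.). Its {\sl relation type} $\rt(Q)$ is the least $r\ge1$ such that the kernel of
$$R[T_1,\dots,T_d]\longrightarrow R[Qt],\qquad T_i\mapsto x_it,$$
is generated by forms of degree at most $r$. One says that $R$ has {\sl bounded relation type} if $\rt(Q)$ has an upper bound independent of the parameter ideal $Q$.

\begin{Question}[Huneke]\label{q1}
Does every complete equidimensional local ring have bounded relation type?
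\end{Question}

In a Cohen-Macaulay (CM) ring every parameter ideal has relation type $1$. Wang \cite{W1} proved that two-dimensional local rings have bounded relation type. For generalized CM rings, boundedness was proved by Lai \cite{Lai} when the residue field is finite and by Wang \cite{W2} in general. Linh and Trung \cite{LT} then found explicit bounds in this case. They also bounded the Castelnuovo-Mumford regularity $\reg R[Qt]$ and the {\sl postulation number} $\pn(Q)$, by which we mean the least $n_0\ge0$ such that $\lambda(R/Q^n)$ is a polynomial in $n$ for $n\ge n_0$. For comparisons among these three invariants, see Brodmann and Linh \cite{BL}.

The work closest to ours is that of Aberbach, Ghezzi and H\`a \cite{AGH}. They gave rings with an embedded prime for which Question~\ref{q1} has a negative answer; the non-CM locus of these rings can have any dimension $\ge2$. They asked whether a domain can fail to have bounded relation type. In the positive direction, their main theorem \cite[Theorem 7.2]{AGH} gives bounded relation type when $R$ is formally unmixed and the ideal of homology multipliers of $\hat R$ is a prime of dimension one. This hypothesis forces the non-CM locus of $\hat R$ to be an irreducible curve, and it requires the homology multipliers to define that curve with its reduced structure. Linh and Trung \cite{LT} raised the problem of characterizing the local rings with bounded relation type.

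We solve this problem. For a finitely generated $R$-module $M$, let $K^i(M)$ be the Matlis dual of $H^i_\mm(M)$. It is a finitely generated $\hat R$-module. Put
$$p_R(M)=\max\{\dim_{\hat R}K^i(M)\mid 0\le i<d\},$$
where $\dim 0=-\infty$. If $\dim M=d$, this is the {\sl polynomial type} of $M$, introduced by Cuong \cite{C92}. We write $p(R)=p_R(R)$. The ring $R$ is generalized CM if and only if $p(R)\le0$. If $R$ is complete and equidimensional, then $p(R)$ is the dimension of the non-CM locus $\NCM(R)$ \cite[Theorem 1.2]{C91}. The condition $p(R)\le1$ has appeared before in Quy's bound on the index of reducibility of parameter ideals \cite{Quy}.

For a finitely generated module $N$ of dimension at most one, let
$$\deg N=\lambda(H^0_\mm(N))+e(N/H^0_\mm(N)),$$
where $e$ denotes multiplicity. If $p_R(M)\le1$, we put $\delta(M)=\sum_{i<d}\deg K^i(M)$, the degrees being computed over $\hat R$.

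Our main result is the case $M=R$ of Theorem~\ref{main}.

\begin{thm}\label{intro-main}
Let $R$ be a local ring of dimension $d\ge1$. The following conditions are equivalent.
\begin{enumerate}
\item $p(R)\le1$.
\item $R$ has bounded relation type.
\item $\reg R[Qt]$ is bounded as $Q$ ranges over the parameter ideals.
\item $\pn(Q)$ is bounded as $Q$ ranges over the parameter ideals.
\end{enumerate}
If they hold, then $\rt(Q)$, $\reg R[Qt]$ and $\pn(Q)$ are at most $(\delta(R)+2)^{\gamma}$, where $\gamma$ depends only on $d$.
\end{thm}

\begin{cor}\label{intro-cor}
A complete equidimensional local ring $R$ has bounded relation type if and only if $\dim\NCM(R)\le1$.
\end{cor}

There is no assumption on the characteristic or the residue field. We have not tried to optimize $\gamma$, and for generalized CM rings the explicit bounds of \cite{LT} are preferable.

Here is an outline of the proof. In Section~\ref{EN} we express the relations of $Q$ through the homology of an Eagon-Northcott complex tensored with $R$. In Section~\ref{defect} we show that this homology is unchanged when $R$ is replaced by a fixed complex $Z$ whose support has dimension $p(R)$. Over a base of dimension at most one, submodules generated in bounded degree have bounded regularity, and this property passes through exact sequences. This is shown in Section~\ref{dimone}, and it gives the uniform bound in Section~\ref{positive}.

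If $s=p(R)\ge2$, then $Z$ is generically a direct sum of shifts of $s$-dimensional CM rings. Over such rings, suitable monomials in a s.o.p.\ give minimal relations of any prescribed degree (Section~\ref{monomial}). In Section~\ref{negative} we transfer these relations to $R$ by raising the parameters to high powers. The mechanism is already visible in Example~\ref{domain}, which is a domain without bounded relation type, and the reader may wish to look at it first.

We end with applications to the strong uniform Artin-Rees property and to rings of small dimension (Corollaries~\ref{AR} and~\ref{small}).

\section{The Eagon-Northcott complex and the relation type}\label{EN}

In this section we introduce the homology modules that control the equations of a Rees algebra. Here $R$ is any ring, $\x=x_1,\dots,x_d$ is any sequence in $R$, $Q=(\x)$, and $S=R[\T]=R[T_1,\dots,T_d]$ with the standard grading.

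For a graded $S$-module $\cN$, let $H_i(\T;\cN)$ be its Koszul homology, and put
$$t_i(\cN)=\sup\{n\mid H_i(\T;\cN)_n\neq0\},\qquad \tau(\cN)=\max_i t_i(\cN).$$
We use the following standard facts freely.
\begin{itemize}
\item If $0\to\cN'\to\cN\to\cN''\to0$ is exact, then each of $\tau(\cN'),\tau(\cN),\tau(\cN'')$ is at most the maximum of the other two, and $t_0(\cN')\le\max\{t_0(\cN),t_1(\cN'')\}$.
\item If $\cN$ is finitely generated, its regularity, defined through local cohomology with support in $(\T)$, equals $\max_i\{t_i(\cN)-i\}$ \cite[Proposition 2.4]{CJR}. So $\reg\cN\le\tau(\cN)\le\reg\cN+d$.
\item Let $\Delta$ be the backward difference operator. If all $\cN_n$ have finite length, then $\Delta^d\lambda(\cN_n)=\sum_i(-1)^i\lambda(H_i(\T;\cN)_n)$. So $\lambda(\cN_n)$ is a polynomial in $n$ for $n>\tau(\cN)$.
\end{itemize}

For an $R$-module $M$, we make $M[t]$ an $S$-module by letting $T_i$ act as $x_it$. The Rees module $\cR(Q;M)=\bigoplus_nQ^nMt^n$ is the image of $M[\T]\to M[t]$. We define $\rt(Q;M)$ from the kernel of this map, and $\pn(Q;M)$ from $\lambda(M/Q^nM)$, as in the introduction. For $n\ge1$, the module $H_1(\T;\cR(Q;M))_n$ consists of the relations of degree $n$ modulo those generated in lower degrees. When it is nonzero, we say that there is a {\sl minimal relation of degree $n$}.

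\begin{remark}\label{compare}
Let $R$ be local, $Q$ be $\mm$-primary and $M$ be finitely generated, and write $\cR=\cR(Q;M)$. Then $\rt(Q;M)$, $\reg\cR$ and $\pn(Q;M)$ are at most $\max\{\tau(\cR),d\}+1$. This is clear for the first two. For the third, let $\cR_+$ be the part of $\cR$ of positive degree. Since $\cR/\cR_+=M$ and $Q\cR\cong\cR_+(1)$, we have $\tau(\cR/Q\cR)\le\max\{\tau(\cR),d\}$.
\end{remark}

Let $A=\ZZ[X_1,\dots,X_d]$ and $I=(X_1,\dots,X_d)$. The Rees algebra $A[It]$ is defined over $A[\T]$ by the minors $X_iT_j-X_jT_i$, and is resolved by the Eagon-Northcott complex \cite{EN}. We splice this resolution with the inclusion $A[It]\subseteq A[t]$ and apply the base change $X_i\mapsto x_i$. The result is a complex of graded $S$-modules
$$\cF(\x):\quad 0\to\cF_d\to\dots\to\cF_2\to\cF_1=S\to\cF_0=R[t]\to0,$$
where $\cF_i=\bigoplus_{k=1}^{i-1}(\bigwedge^iS^d)(-k)$ for $2\le i\le d$. The map $\cF_2\to\cF_1$ sends $\e_i\wedge\e_j$ to $x_iT_j-x_jT_i$. For $i\ge3$, the map $\cF_i\to\cF_{i-1}$ is
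$$(w_1,\dots,w_{i-1})\longmapsto(\partial_\x w_k+\partial_\T w_{k+1})_{1\le k\le i-2},$$
where $\partial_\x$ and $\partial_\T$ are the Koszul differentials. In each degree $n\ge0$, the complex $\cF(\x)$ is the base change of a finite free resolution of $A/I^n$ over $A$.

\begin{defn}
For a bounded complex $Y$ of $R$-modules, let $\cH_i(\x;Y)$ be the graded $S$-module $H_i(\cF(\x)\otimes_RY)$.
\end{defn}

These are $R$-linear functors on the derived category, and they take exact triangles to long exact sequences. They do not change when $R$ is replaced by another ring acting compatibly on $Y$ and containing the elements $\x$. We write $M[-j]$ for a module $M$ placed in cohomological degree $j$, so that $\cH_i(\x;M[-j])=\cH_{i+j}(\x;M)$. For a module $M$,
$$\cH_i(\x;M)_n=\Tor_i^A(A/I^n,M),\qquad \cH_i(\x;M)=0\ \text{ for } i>d.$$

\begin{lemma}\label{rees}
Let $M$ be an $R$-module.
\begin{enumerate}
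\item $H_1(\T;\cR(Q;M))_n\cong H_0(\T;\cH_1(\x;M))_n$ for $n\ge2$.
\item $\tau(\cR(Q;M))\le\max\{d,\tau(\cH_1(\x;M)),\dots,\tau(\cH_d(\x;M))\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\cH_1(\x;M)$ is the kernel of $M[\T]\to\cR(Q;M)$ modulo a submodule generated in degree one. This gives (1). For (2), break the complex
$$0\to\cF_d\otimes M\to\dots\to\cF_1\otimes M\to\cR(Q;M)\to0$$
into short exact sequences. Its homology modules are the $\cH_i(\x;M)$ with $i\ge1$, and $\tau(\cF_i\otimes M)\le d$ for $i\ge1$.
\end{proof}

\begin{lemma}\label{loccoh}
Suppose that $R$ is local and $Q$ is $\mm$-primary. If $\RG_\mm(Y)\simeq E[-s]$ for a module $E$, then $\cH_i(\x;Y)\cong\cH_{i+s}(\x;E)$ for all $i$.
\end{lemma}

\begin{proof}
Compute $\RG_\mm(Y)$ with the \v Cech complex on $\x$. Since $(A/I^n)_{X_j}=0$, each graded piece of $\cF(\x)_{x_j}$ is contractible. So $\RG_\mm(Y)\to Y$ becomes a quasi-isomorphism after tensoring with $\cF(\x)$.
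\end{proof}

\begin{lemma}\label{top}
If $d\ge3$, then for every $R$-module $E$ there is an isomorphism of graded $S$-modules
$$\cH_d(\x;E)\cong\{F\in E[\T]\mid x_iT_jF=x_jT_iF\ \text{for all } i,j\}(-1).$$
\end{lemma}

\begin{proof}
An element of $\cH_d(\x;E)$ is a tuple $(F_1,\dots,F_{d-1})$ in $E[\T]$ with $x_iF_k=-T_iF_{k+1}$ for all $i$ and all $k\le d-2$. It is determined by $F_1$, and $F_1$ satisfies the stated equations. Conversely, suppose that $F$ satisfies them. Since $\T$ is a regular sequence on $E[\T]$, there is $G$ with $x_iF=-T_iG$ for all $i$. Then $x_iT_jG=-x_ix_jF=x_jT_iG$, so the construction can be repeated with $G$.
\end{proof}

\begin{lemma}\label{zero}
Suppose that $d\ge2$ and $x_d=0$. Let $\x'=x_1,\dots,x_{d-1}$, and let $E$ be an $R$-module.
\begin{enumerate}
\item There is a graded $S$-linear surjection $\cH_i(\x;E)\to\cH_i(\x';E)$, where $T_d$ acts as zero on the target.
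\item As $R$-modules, $\cH_i(\x;E)_n\cong\cH_i(\x';E)_n\oplus H_{i-1}(\x';E)^{\binom{n+d-2}{d-1}}$ for $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Setting $T_d=0$ and $\e_d=0$ gives an $S$-linear chain map $\cF(\x)\to\cF(\x')$. The inclusion $\cF(\x')\subseteq\cF(\x)$ is an $R$-linear section of it. This proves (1).

For (2), let $A'=A/(X_d)$ and $J=IA'$. The complex $A/I^n\otimes^{\bf L}_AA'$ is the Koszul complex of $X_d$ on $A/I^n$. Decomposed by powers of $X_d$, it is the direct sum of $A'/J^n$ and the two-term complexes $A'/J^{k+1}\to A'/J^k$ for $0\le k<n$. The latter are quasi-isomorphic to $(J^k/J^{k+1})[1]$. The $J^k/J^{k+1}$ are free over $A'/J$, of total rank $\binom{n+d-2}{d-1}$. Now apply $-\otimes^{\bf L}_{A'}E$.
\end{proof}

\section{Monomial relations of large degree}\label{monomial}

In this section we carry out the computation behind our negative results, and we use it to produce a domain without bounded relation type.

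Let $(B,\nn)$ be a CM local ring of dimension $s\ge2$, let ${\bf u}=u_1,\dots,u_s$ be a s.o.p.\ of $B$, and let $E=H^s_\nn(B)$. Fix integers $q\ge s+1$ and $n\ge2$, and put $l=q-s+2$ and $h=(l-2)n$. We define a sequence $\f=f_1,\dots,f_q$ by
\begin{equation}\label{mon}
\begin{aligned}
&f_1=u_2^h,\qquad f_2=u_1u_2^{h-1},\\
&f_i=u_1^{(i-2)n}u_2^{h-(i-2)n}\quad(3\le i\le l),\\
&f_i=u_{i-l+2}\quad(l<i\le q).
\end{aligned}
\end{equation}
It contains the s.o.p.\ $u_1^h,u_2^h,u_3,\dots,u_s$. Let $\phi_i\in\NN^s$ be the exponent vector of $f_i$. For $s=2$ and $q=3$ these are the monomials used in \cite[Example 6.1]{W1} and \cite[Example 2.1]{AGH}.

\begin{pro}\label{model}
$\Ann_BH_0(\T;\cH_q(\f;E))_n\subseteq({\bf u})$.
\end{pro}

\begin{proof}
For $a\in\NN^s$ let $\epsilon(a)\in E$ be the \v Cech class of $1/(u_1^{a_1+1}\cdots u_s^{a_s+1})$. Put $\epsilon(a)=0$ for $a\in\ZZ^s\setminus\NN^s$. Then ${\bf u}^b\epsilon(a)=\epsilon(a-b)$ for $b\in\NN^s$, and $\Ann_B\epsilon(0)=({\bf u})$. Let $b_k=(k,n-2-k,0,\dots,0)$, and define
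\begin{align*}
G&=\sum_{k=0}^{n-2}\epsilon(b_k)T_1^{n-2-k}T_2^k, &
F'&=\sum_{k=0}^{n-1}\epsilon(b_k+\phi_1)T_1^{n-1-k}T_2^k,\\
G_i&=\sum_{k=0}^{n-2}\epsilon(b_k+\phi_i)T_1^{n-2-k}T_2^k, &
F&=F'+\sum_{i=3}^qT_iG_i.
\end{align*}
Since $\epsilon(b_{-1})=\epsilon(b_{n-1})=0$ and $b_k+\phi_1=b_{k-1}+\phi_2$, we have $f_1F'=T_1G$ and $f_2F'=T_2G$. For $i\ge3$, the monomial $f_i$ is divisible by $u_1^n$ or by one of $u_3,\dots,u_s$, so $f_iF'=0$. Clearly $f_iG_i=G$.

Next, $f_jG_i=0$ for $i\ge3$ and $j\ne i$. If $j>l$, this follows by looking at coordinate $j-l+2$. If $j\le l$, one of the first two coordinates of $\phi_j-\phi_i$ is at least $n-1$, while the coordinates of $b_k$ are at most $n-2$. Therefore
\begin{equation}\label{FG}
f_iF=T_iG\qquad\text{for }1\le i\le q.
\end{equation}
By Lemma~\ref{top}, $F\in\cH_q(\f;E)_n$.

Let $\psi:E[\T]_{n-1}\to E$ send a form to $u_2^{h+n-2}$ times its coefficient of $T_1^{n-1}$. Then $\psi(F)=\epsilon(0)$. It now suffices to show that $\psi(T_iH)=0$ for all $i$ and all $H\in\cH_q(\f;E)_{n-1}\subseteq E[\T]_{n-2}$. This is clear for $i\ge2$. Let $c_k$ be the coefficient of $T_1^{n-2-k}T_2^k$ in $H$, and let $c_{n-1}=0$. The equation $f_1T_2H=f_2T_1H$ gives $u_2^hc_k=u_1u_2^{h-1}c_{k+1}$ for $0\le k\le n-2$. Hence
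$$\psi(T_1H)=u_2^{h+n-2}c_0=u_1u_2^{h+n-3}c_1=\dots=u_1^{n-1}u_2^{h-1}c_{n-1}=0.\qedhere$$
\end{proof}

\begin{example}\label{domain}
Let $\Bbbk$ be a field, and let
$$R=\Bbbk[[a,b,z,yz,y^2,y^3]]\subseteq P=\Bbbk[[a,b,y,z]].$$
For $n\ge2$, the parameter ideal
$$Q_n=(b^{2n},\ ab^{2n-1}+y^2,\ a^nb^n+z,\ a^{2n})$$
of the four-dimensional complete domain $R$ has $\rt(Q_n)\ge n$.
\end{example}

\begin{proof}
The $R$-module $P/R$ is generated by $y$, and is isomorphic to $B=R/(z,yz,y^2,y^3)=\Bbbk[[a,b]]$. The four generators $\x$ of $Q_n$ map to the sequence \eqref{mon} in $B$, with $s=2$, $q=4$ and ${\bf u}=a,b$. Since $P$ is a CM $R$-module of dimension four, Lemma~\ref{loccoh} gives $\cH_i(\x;P)=0$ for $i\ge1$. Hence
$$\cH_1(\x;R)\cong\cH_2(\f;B)\cong\cH_4(\f;E).$$
By Proposition~\ref{model} and Lemma~\ref{rees}, there is a minimal relation of degree $n$.
\end{proof}

The next result is needed only for postulation numbers.

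\begin{pro}\label{hilbert}
There is a function $w:\NN\to\NN$, depending only on $s$, $q$ and $n$, such that
$$\lambda(\cH_q(\f;E)_k)=w(k)\lambda(B/({\bf u}))\qquad\text{for all }k\ge0.$$
Moreover, $(1-z)^q\sum_kw(k)z^k$ is a polynomial of degree at least $n$.
\end{pro}

\begin{proof}
Consider the graph on $\NN^s\times\ZZ^q$ in which $(b+\phi_i,\beta+\e_i)$ is joined to $(b+\phi_j,\beta+\e_j)$ for all $b\in\NN^s$, $\beta\in\ZZ^q$ and $i\ne j$. The functions $|\beta|=\sum\beta_i$ and $a-\sum\beta_i\phi_i$ of a vertex $(a,\beta)$ are constant on connected components. So every component contained in $\NN^s\times\NN^q$ is finite. Let $w(k)$ be the number of such components with $|\beta|=k-1$.

Let $\Omega_k$ be the module over $\ZZ[{\bf U}]=\ZZ[U_1,\dots,U_s]$ with generators $\xi_\beta$, for $\beta\in\ZZ^q$ with $|\beta|=k-1$, and relations
$$\xi_\beta=0\ \ \text{if }\beta\notin\NN^q,\qquad {\bf U}^{\phi_i}\xi_{\beta+\e_i}={\bf U}^{\phi_j}\xi_{\beta+\e_j}\ \ \text{if }|\beta|=k-2.$$
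By Lemma~\ref{top}, $\cH_q(\f;E)_k=\Hom_{\ZZ[{\bf U}]}(\Omega_k,E)$, where $U_i$ acts on $E$ as $u_i$. As an abelian group, $\Omega_k$ is free on the components counted by $w(k)$. The relations show that each ${\bf U}^{k\phi_i}$ kills $\Omega_k$, so $w(k)$ is finite.

Give ${\bf U}^a\xi_\beta$ the degree $|a|-\sum\beta_i|\phi_i|$. This grading shows that $\Omega_k$ has a filtration with $w(k)$ factors, each isomorphic to $\ZZ=\ZZ[{\bf U}]/({\bf U})$. We have
$$\Hom_{\ZZ[{\bf U}]}(\ZZ,E)\cong B/({\bf u}),\qquad \Ext^1_{\ZZ[{\bf U}]}(\ZZ,E)\cong H^{s+1}({\bf u};B)=0.$$
The length formula follows.

The group $\ZZ^q$ acts on the graph by translation. Each finite component has a unique translate on which every $\beta_i$ has minimum $0$; call such a component reduced. The components in $\NN^s\times\NN^q$ are the translates of the reduced ones by $\NN^q$, without repetition. So the coefficient of $z^k$ in $(1-z)^q\sum w(k)z^k$ is the number of reduced components with $|\beta|=k-1$. This series is a polynomial, since $\cH_q(\f;E)\cong\cH_{q-s}(\f;B)$ is a finitely generated $B[\T]$-module.

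Finally, consider the vertices $(a,\beta)$ for which $\epsilon(a)\T^\beta$ is a term of the form $F$ above. They are connected, since $b_k+\phi_2=b_{k+1}+\phi_1$. The exponent comparisons that prove \eqref{FG} show that no edge leaves this set. So they form a component. It is reduced, because both $T_1^{n-1}$ and $T_2^{n-1}$ occur in $F$. Hence the coefficient of $z^n$ is positive.
\end{proof}

\section{Passing to the non-Cohen-Macaulay locus}\label{defect}

In this section we replace a module by a complex that has smaller support and does not depend on the parameter ideal. The use of dualizing complexes to control homology by the lower local cohomology modules goes back to Roberts \cite{Ro}. For $M=R$, Proposition~\ref{Z} and Lemma~\ref{killed} show that $\rt(\x)$ depends only on the classes of the $x_i$ modulo a fixed ideal. An earlier result of this kind is \cite[Theorem 4.3]{AGH}.

Let $R$ be complete local of dimension $d$. Let $\omega$ be a normalized dualizing complex, and write $Y^\dagger={\bf R}\Hom_R(Y,\omega)$. For a bounded complex $Y$ with finitely generated cohomology, we have $Y^{\dagger\dagger}\simeq Y$, and $\RG_\mm(Y^\dagger)$ is the Matlis dual of $Y$ \cite[Chapter V]{Ha}. In particular, $H^{-i}(M^\dagger)=K^i(M)$ for a finitely generated module $M$.

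\begin{pro}\label{Z}
Let $M$ be a finitely generated $R$-module. There is a bounded complex $Z$ of finitely generated $R$-modules with the following properties.
\begin{enumerate}
\item $\cH_i(\x;M)\cong\cH_i(\x;Z)$ for every s.o.p.\ $\x$ of $R$ and every $i\ge1$.
\item $H^j(Z)=0$ for $j<0$, and $H^j_\mm(Z)=0$ for $j\ge d$.
\item The support of the cohomology of $Z$ has dimension $p_R(M)$.
\item If $p_R(M)\le1$, then $Z$ is an iterated extension, by exact triangles, of at most $2d$ complexes $N[-j]$. Here $j\ge0$, the module $N$ has finite length or is CM of dimension one, and $\deg N\le\delta(M)$.
\end{enumerate}
\end{pro}

\begin{proof}
The cohomology of $M^\dagger$ lies in degrees $-d,\dots,0$. Truncation gives a triangle $K^d(M)[d]\to M^\dagger\to D$, where $H^{-i}(D)=K^i(M)$ for $0\le i<d$ and $D$ has no other cohomology. Put $Z=D^\dagger$ and $M'=K^d(M)^\dagger[-d]$. We obtain a triangle
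$$Z\longrightarrow M\longrightarrow M'\longrightarrow Z[1],\qquad\text{with }\ \RG_\mm(M')\simeq H^d_\mm(M)[-d].$$
By Lemma~\ref{loccoh}, $\cH_i(\x;M')\cong\cH_{i+d}(\x;H^d_\mm(M))=0$ for $i\ge1$. This proves (1).

The complex $M'$ has no cohomology in negative degrees, so neither does $Z$. Also $\RG_\mm(Z)$ is the Matlis dual of $D$. This proves (2). Duality preserves supports, which gives (3).

For (4), note that $Z$ is an iterated extension of the complexes $K^\dagger[-i]$, where $K=K^i(M)$ and $0\le i<d$. Let $K'=H^0_\mm(K)$ and $K''=K/K'$. Then $K'^\dagger$ is a module of the same length as $K'$. If $K''\ne0$, then $K''^\dagger\simeq N[1]$, where $N$ is CM of dimension one and $e(N)=e(K'')$. This case occurs only for $i\ge1$, since $K^0(M)$ has finite length. So $K^\dagger[-i]$ is an extension of at most two complexes of the required form.
\end{proof}

\begin{lemma}\label{killed}
Let $Z$ be a bounded complex of finitely generated $R$-modules whose cohomology is killed by a power of an ideal $\mathfrak a$. Then $Z$ is quasi-isomorphic to a bounded complex of finitely generated modules killed by a power of $\mathfrak a$.
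\end{lemma}

\begin{proof}
Suppose that the terms $Z^i$ with $i<j$ are killed by a power of $\mathfrak a$. Then so is the kernel of $\partial:Z^j\to Z^{j+1}$. By the Artin-Rees lemma, $\partial$ is injective on $\mathfrak a^nZ^j$ for some $n$. Divide $Z$ by the acyclic subcomplex $\mathfrak a^nZ^j\to\partial(\mathfrak a^nZ^j)$, and continue with $j+1$.
\end{proof}

\section{Regularity over rings of dimension at most one}\label{dimone}

In this section we prove the regularity estimates needed for the uniform bound. Graded modules are $\NN$-graded, with components finitely generated over the base ring. The constants $\gamma_1$ and $\gamma_2$ depend only on the number $d$ of variables.

The first lemma is known in substance. Part (a) is a weak form of bounds such as those of \cite{CFN}, and part (b) is Mumford's argument (see \cite{Mu} and \cite[Theorem 1.4]{RTV}). We include a proof in the form that we need.

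\begin{lemma}\label{artin}
There is $\gamma_1$ with the following property. Let $R$ be any local ring and $c\ge2$ an integer. Let $\cN$ be a graded $R[\T]$-module with $t_0(\cN)\le c$ and $\lambda(\cN_n)\le(c+n)^d$ for all $n\ge0$. Suppose that either
\begin{enumerate}
\item[(a)] $t_1(\cN)\le c$, or
\item[(b)] $\lambda(\cN_n)$ agrees with the Hilbert polynomial $P_\cN(n)$ for all $n\ge c$.
\end{enumerate}
Then $\tau(\cN)\le c^{\gamma_1}$.
\end{lemma}

\begin{proof}
We may assume that $R$ is Artinian with infinite residue field and that $T_d,\dots,T_1$ is a filter-regular sequence on $\cN$. Put $\cN^{(k)}=\cN/(T_{k+1},\dots,T_d)\cN$. Then $\reg\cN^{(0)}\le c$. Fix $k\ge1$, and write $\cL=\cN^{(k)}$, $y=T_k$ and $\bL=\cL/y\cL$. Let $H^i$ denote local cohomology with support in $(\T)$. For $i\ge1$ there are exact sequences
\begin{equation}\label{les}
H^{i-1}(\bL)_{n+1}\to H^i(\cL)_n\xrightarrow{\,y\,}H^i(\cL)_{n+1}\to H^i(\bL)_{n+1}.
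\end{equation}
For $i=0$ the same sequence is exact if its first term is replaced by $(0:_\cL y)_n$.

(a) With $\T'=T_1,\dots,T_{k-1}$, we have an exact sequence
$$H_2(\T';\bL)\to H_0(\T';0:_\cL y)(-1)\to H_1(\T',y;\cL)\to H_1(\T';\bL)\to0.$$
By descending induction on $k$, it shows that $H_1(\T',y;\cL)$ vanishes in degrees greater than $c$. Let $r\ge\max\{c,\reg\bL\}$. The same sequence shows that $0:_\cL y$ is generated in degrees at most $r+1$.

By \eqref{les}, $H^i(\cL)_n=0$ for $i\ge1$ and $n>r-i$. For $n\ge r+1$, the map $H^0(\cL)_n\to H^0(\cL)_{n+1}$ is onto, with kernel $(0:_\cL y)_n$. If this kernel vanishes for one such $n$, it vanishes for all larger $n$, and then $H^0(\cL)_n=0$. So $\lambda(H^0(\cL)_n)$ decreases strictly from $n=r+1$ on until it is zero. Hence
$$\reg\cL\le r+(c+r+1)^d.$$
After $d$ steps, $\reg\cN$ is bounded by a polynomial in $c$ that depends only on $d$.

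(b) Put $g(\cL)=\reg(\cL/H^0(\cL))$, so that $g(\cN^{(0)})=-\infty$. Let $r\ge\max\{c+d,g(\bL)\}$. We claim that
$$g(\cL)\le r+P_\cL(r)\le r+2^d(c+r)^d.$$
The second inequality holds because $P_\cL=\Delta^{d-k}P_\cN$.

To prove the first, we may replace $\cL$ by $\cL/H^0(\cL)$; this changes $\bL$ only by a module of finite length. By \eqref{les}, $H^i(\cL)_n=0$ for $i\ge2$ and $n>r-i$, and for $n\ge r$ the sequence
$$0\to H^0(\bL)_{n+1}\to H^1(\cL)_n\to H^1(\cL)_{n+1}\to0$$
is exact. Since $t_0(\bL)\le c$ and $t_1(\bL/H^0(\bL))\le r+1$, the module $H^0(\bL)$ is generated in degrees at most $r+1$. As in (a), $\lambda(H^1(\cL)_n)$ decreases strictly from $n=r$ on until it is zero. The Grothendieck-Serre formula gives $\lambda(H^1(\cL)_r)=P_\cL(r)-\lambda(\cL_r)\le P_\cL(r)$, and the claim follows.

Thus $g(\cN)$ is bounded by a polynomial in $c$ that depends only on $d$. For $n\ge\max\{c,g(\cN)\}$, the Grothendieck-Serre formula gives $\lambda(H^0(\cN)_n)=\lambda(\cN_n)-P_\cN(n)=0$. So $\reg\cN\le\max\{c,g(\cN)\}$.

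In both cases the lemma follows, since $\tau(\cN)\le\reg\cN+d$ and $c\ge2$.
\end{proof}

We now pass to dimension one. Uniform results over one-dimensional rings of a similar nature are Aschenbrenner's bounds for syzygies over discrete valuation rings \cite{As} and the bounds on relation type of Planas-Vilanova \cite{Pl}.

\begin{pro}\label{one}
There is $\gamma_2$ with the following property. Let $(R,\mm)$ be any local ring, and let $Q=(x_1,\dots,x_d)$ be $\mm$-primary. Let $N$ be a finitely generated $R$-module that has finite length or is CM of dimension one, and let $c\ge\max\{2,\deg N\}$ be an integer. Then every graded $S$-submodule $\cL$ of $N[\T]$ or of $N[t]$ with $t_0(\cL)\le c$ satisfies $\tau(\cL)\le c^{\gamma_2}$.
\end{pro}

\begin{proof}
Suppose first that $N$ has finite length. If $\cL\subseteq N[\T]$, then Lemma~\ref{artin}(a) applies to $N[\T]/\cL$, so $\tau(\cL)\le c^{\gamma_1}$. If $\cL\subseteq N[t]$, then $\cL_n=0$ for $n\ge2c$, because $Q^cN=0$. So $\tau(\cL)\le2c+d$.

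Now let $N$ be CM of dimension one. After a flat extension we may assume that the residue field is infinite. Choose $u\in\mm$ with $\lambda(N/uN)=e(N)$. Then $u$ is a non-zero-divisor on $N$, and hence on $\cL$. Put $\bL=\cL/u\cL$. The module $H_i(\T;\cL)/uH_i(\T;\cL)$ embeds in $H_i(\T;\bL)$. By Nakayama's lemma, $\tau(\cL)\le\tau(\bL)$. The associativity formula for multiplicities gives
\begin{equation}\label{assoc}
\lambda(\bL_n)=\sum_{\pp\in\Ass N}\lambda\big(R/(\pp,u)\big)\,\lambda_{R_\pp}\big((\cL_n)_\pp\big).
\end{equation}
In particular, $\lambda(\bL_n)\le e(N)\binom{n+d-1}{d-1}\le(c+n)^d$.

Each $N_\pp$ in \eqref{assoc} has length at most $c$. If $\cL\subseteq N[\T]$, the first paragraph, applied over $R_\pp$, shows that the length of $(\cL_n)_\pp$ is a polynomial in $n$ for $n>c^{\gamma_1}$. If $\cL\subseteq N[t]$, this length is constant for $n\ge c$, because $QR_\pp=R_\pp$. So Lemma~\ref{artin}(b) applies to $\bL$, with $c^{\gamma_1}+c$ in place of $c$.
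\end{proof}

The following notion is a quantitative form of coherence. Fix an integer $\delta\ge2$.

\begin{defn}
Let $\gamma\ge1$ be an integer. A graded $S$-module $\cN$ is {\sl $\gamma$-tame} if, for every integer $c\ge\delta$, every graded submodule $\cL\subseteq\cN$ with $t_0(\cL)\le c$ satisfies $\tau(\cL)\le c^\gamma$. It is {\sl $\gamma$-bounded} if moreover $t_0(\cN)\le\delta^\gamma$.
\end{defn}

A $\gamma$-bounded module satisfies $\tau(\cN)\le\delta^{\gamma^2}$. A tame module need not be finitely generated over $S$.

\begin{lemma}\label{five}
Let $\cN_1\to\cN_2\to\cN\to\cN_3\to\cN_4$ be an exact sequence of graded $S$-modules, with $\cN_1$ being $\gamma$-bounded.
\begin{enumerate}
\item If $\cN_2$ and $\cN_3$ are $\gamma$-tame, then $\cN$ is $\gamma^3$-tame.
\item If $\cN_2$ and $\cN_3$ are $\gamma$-bounded and $\cN_4$ is $\gamma$-tame, then $\cN$ is $\gamma^3$-bounded.
\end{enumerate}
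\end{lemma}

\begin{proof}
Let $\cN'$ be the image of $\cN_2$ in $\cN$, and let $\cN''$ be the image of $\cN$ in $\cN_3$.

(1) Consider a submodule of $\cN'$ generated in degrees at most $c$. Both its preimage in $\cN_2$ and the image of $\cN_1$ are generated in degrees at most $c^\gamma$. So $\cN'$ is $\gamma^2$-tame. Now let $\cL\subseteq\cN$ have $t_0(\cL)\le c$. Its image $\cL''$ in $\cN_3$ has $\tau(\cL'')\le c^\gamma$. Hence $t_0(\cL\cap\cN')\le c^\gamma$, and so $\tau(\cL\cap\cN')\le c^{\gamma^3}$. It follows that $\tau(\cL)\le c^{\gamma^3}$.

(2) The module $\cN_3/\cN''$ embeds in $\cN_4$ and is generated in degrees at most $\delta^\gamma$. So $\tau(\cN_3/\cN'')\le\delta^{\gamma^2}$, and therefore $t_0(\cN'')\le\delta^{\gamma^2}$. Since $t_0(\cN')\le\delta^\gamma$, we get $t_0(\cN)\le\delta^{\gamma^2}$.
\end{proof}

\section{Relation type when the polynomial type is at most one}\label{positive}

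In this section we combine the two preceding sections to obtain the uniform bound.

\begin{thm}\label{bounded}
For each $d\ge1$ there is $\gamma$ with the following property. Let $R$ be a local ring of dimension $d$, and let $M$ be a finitely generated $R$-module with $p_R(M)\le1$. Then
$$\tau(\cR(Q;M))\le(\delta(M)+2)^\gamma$$
for every parameter ideal $Q$ of $R$.
\end{thm}

\begin{proof}
We may assume that $R$ is complete. Let $Q=(\x)$ and $\delta=\delta(M)+2$. In this proof ``tame'' and ``bounded'' mean $\gamma$-tame and $\gamma$-bounded for some $\gamma$ depending only on $d$. This is legitimate because the number of times we apply Lemma~\ref{five} is bounded in terms of $d$. Call a complex $Y$ {\sl good} if $\cH_i(\x;Y)$ is bounded for $i\ge1$ and $\cH_0(\x;Y)$ is tame.

Let $N$ be a module as in Proposition~\ref{Z}(4). By Proposition~\ref{one}, $\cF_0\otimes N=N[t]$ is tame, and $N[\T](-k)$ is bounded for $0\le k\le d$. For $i\ge1$, the module $\cF_i\otimes N$ is a direct sum of at most $d2^d$ modules of the latter kind. So it is bounded, by Lemma~\ref{five}. The same lemma shows that the kernel of $\cF_i\otimes N\to\cF_{i-1}\otimes N$ is bounded for $i\ge1$, and then that $N$ is good. Since $\cH_i(\x;N[-j])=\cH_{i+j}(\x;N)$, the complex $N[-j]$ is good for all $j\ge0$.

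Next let $Y'\to Y\to Y''$ be an exact triangle with $Y'$ and $Y''$ good. Consider the exact sequence
$$\cH_{i+1}(\x;Y'')\to\cH_i(\x;Y')\to\cH_i(\x;Y)\to\cH_i(\x;Y'')\to\cH_{i-1}(\x;Y').$$
Lemma~\ref{five}(1) for $i=0$ and Lemma~\ref{five}(2) for $i\ge1$ show that $Y$ is good.

By Proposition~\ref{Z}(4), the complex $Z$ is therefore good. By Proposition~\ref{Z}(1), $\cH_i(\x;M)$ is bounded for $i\ge1$. The theorem now follows from Lemma~\ref{rees}(2).
\end{proof}

The next corollary gives the strong uniform Artin-Rees property for parameter ideals. The passage from relation type to Artin-Rees numbers is well known; see \cite{Lai, Pl}.

\begin{cor}\label{AR}
Let $N\subseteq L$ be finitely generated $R$-modules with $p_R(L/N)\le1$. There is an integer $k$ such that
$$Q^nL\cap N=Q^{n-k}(Q^kL\cap N)$$
for all $n\ge k$ and all parameter ideals $Q$ of $R$.
\end{cor}

\begin{proof}
The kernel of $\cR(Q;L)\to\cR(Q;L/N)$ is $\bigoplus_n(Q^nL\cap N)t^n$. It is generated in degrees at most $\max\{0,t_1(\cR(Q;L/N))\}$, which is uniformly bounded by Theorem~\ref{bounded}.
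\end{proof}

\section{Relation type when the polynomial type is at least two}\label{negative}

In this section we show that the hypothesis of Theorem~\ref{bounded} is necessary, and we deduce the main theorem.

\begin{thm}\label{unbounded}
Let $M$ be a finitely generated $R$-module with $p_R(M)\ge2$.
\begin{enumerate}
\item For every $n\ge2$ there is a parameter ideal $Q$ of $R$ such that $\cR(Q;M)$ has a minimal relation of degree $n$.
\item The numbers $\pn(Q;M)$ are unbounded as $Q$ ranges over the parameter ideals of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Every parameter ideal of $\hat R$ is extended from a parameter ideal of $R$, so we may assume that $R$ is complete. Let $s=p_R(M)$, and let $Z$ be as in Proposition~\ref{Z}. By Lemma~\ref{killed}, we may take $Z$ to be a bounded complex of finitely generated modules over $C=R/\mathfrak b$, where $\dim C=s$.

Choose a s.o.p.\ ${\bf v}=v_1,\dots,v_s$ of $C$. By Cohen's theorem there is a local homomorphism $\Lambda\to C$ from a complete discrete valuation ring which is an isomorphism on residue fields. (If $C$ contains a coefficient field, take a power series ring over that field and send the variable to zero.) Then $C$ is module-finite over the regular local ring $\Gamma=\Lambda[[v_1,\dots,v_s]]$ of dimension $s+1$. Lengths over $C$ and over $\Gamma$ agree.

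\begin{claim}\label{split}
There are a nonempty finite direct sum $Z'=\bigoplus_\nu B_\nu[-j_\nu]$, an element $\theta\in\Gamma$, and morphisms $\iota:Z'\to Z$ and $\pi:Z\to Z'$ in the derived category of $\Gamma$, such that:
\begin{enumerate}
\item[(i)] each $B_\nu$ is a CM quotient ring of $\Gamma$ of dimension $s$, with s.o.p.\ $\bf v$;
\item[(ii)] $\pi\iota=\theta\cdot{\rm id}$, and $\theta$ is a non-zero-divisor on each $B_\nu$;
\item[(iii)] the cohomology of the cone of $\iota$ has dimension less than $s$ and support in $\Supp_\Gamma C$;
\item[(iv)] $0\le j_\nu\le d-s-1$.
\end{enumerate}
\end{claim}

\noindent{\sc Proof of Claim.} The set $\Supp_\Gamma C$ has dimension $s$, so it contains finitely many primes of height one, and they are principal. Let $\Sigma$ be the complement of their union. Then $\Sigma^{-1}\Gamma$ is a principal ideal domain. So $\Sigma^{-1}Z$ is the direct sum of its shifted cohomology modules, and these are direct sums of modules $\Sigma^{-1}B_\nu$, where $B_\nu$ is the quotient of $\Gamma$ by a power of one of these primes. The sum is nonempty by Proposition~\ref{Z}(3). Since $\Supp B_\nu\subseteq\Supp_\Gamma C$, we have (i).

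Morphisms between bounded complexes with finitely generated cohomology commute with localization. Clearing denominators in the isomorphism $\Sigma^{-1}Z'\simeq\Sigma^{-1}Z$ and its inverse, we obtain $\iota$, $\pi$ and $\theta\in\Sigma$ satisfying (ii) and (iii).

By Proposition~\ref{Z}(2), $j_\nu\ge0$. Let $E_\nu$ be the top local cohomology module of $B_\nu$. Multiplication by $\theta$ on $E_\nu$ is surjective, hence nonzero, and it factors through $H^{j_\nu+s}_\mm(Z)$. So $j_\nu+s<d$, again by Proposition~\ref{Z}(2). This proves the claim.

\smallskip

We now construct the parameter ideals. Let $j=\min_\nu j_\nu$ and $q=j+s+1$, so that $s+1\le q\le d$. Fix $n\ge2$. For $m\ge1$, put $u_i=v_i^m$, let $\f=f_1,\dots,f_q$ be given by \eqref{mon}, and let
$$\y=f_1,\dots,f_q,0,\dots,0$$
be the resulting sequence of $d$ elements of $\Gamma$.

The image of $\y$ in $C$ lifts to a s.o.p.\ $\x$ of $R$. To see this, temporarily reorder $\y$ so that it begins with the s.o.p.\ $u_1^h,u_2^h,u_3,\dots,u_s$ of $C$. Suppose that $x_1,\dots,x_{i-1}$ have been chosen as part of a s.o.p., and let $x\in R$ lift the image of $y_i$. The ideal $(x_1,\dots,x_{i-1},x)+\mathfrak b$ has dimension $\max\{s-i,0\}<d-i+1$. So $(x)+\mathfrak b$ lies in no prime of dimension $d-i+1$ that contains $x_1,\dots,x_{i-1}$. By prime avoidance \cite[Theorem 124]{Ka}, some $x_i\in x+\mathfrak b$ avoids all these primes.

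Put $Q_m=(\x)$. The complexes $\cF(\x)\otimes_RZ$ and $\cF(\y)\otimes_\Gamma Z$ coincide. So Proposition~\ref{Z}(1) and Lemma~\ref{loccoh} give, for $i\ge1$,
\begin{equation}\label{transfer}
\cH_i(\x;M)\cong\cH_i(\y;Z),\qquad \cH_i(\y;Z')\cong\bigoplus_\nu\cH_{i+j_\nu+s}(\y;E_\nu).
\end{equation}

(1) Choose $\nu$ with $j_\nu=j$. By Krull's intersection theorem, we can choose $m$ with $\theta\notin({\bf u})B_\nu$. Suppose that $\cR(Q_m;M)$ has no minimal relation of degree $n$. By Lemma~\ref{rees}(1) and \eqref{transfer}, $H_0(\T;\cH_1(\y;Z))_n=0$. Since $\pi\iota=\theta$, the element $\theta$ kills $H_0(\T;\cH_1(\y;Z'))_n$, and hence its direct summand $H_0(\T;\cH_q(\y;E_\nu))_n$. By Lemma~\ref{zero}(1), this summand maps onto $H_0(\T;\cH_q(\f;E_\nu))_n$. Proposition~\ref{model} now gives $\theta\in({\bf u})B_\nu$, a contradiction.

(2) We keep $n\ge d+1$ fixed and let $m$ tend to infinity. We first show that, for fixed $i$ and $k$,
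\begin{equation}\label{growth}
\lambda(\cH_i(\y;N)_k)=O(m^{\dim N})
\end{equation}
whenever $N$ is a nonzero finitely generated $\Gamma$-module supported in $\Supp_\Gamma C$.

Filtering $A/I^k$ by copies of $A/I$, we reduce to bounding the total length of the Koszul homology $H_*(\y;N)$. Adding an element to a sequence at most doubles this length. So it suffices to treat $H_*(v_1^{m_1},\dots,v_s^{m_s};N)$ with $1\le m_i\le hm$. We use induction on $\dim N$, and we may assume that $N=\Gamma/\pp$. The case of dimension zero is clear. Otherwise some $v_i$, say $v_1$, is a non-zero-divisor on $N$, and the homology in question is $H_*(v_2^{m_2},\dots,v_s^{m_s};N/v_1^{m_1}N)$. Since $N/v_1^{m_1}N$ is filtered by $m_1$ copies of $N/v_1N$, its length is at most
$$m_1\,\lambda\big(H_*(v_1^{m_1},\dots,v_s^{m_s};N/v_1N)\big).$$
This proves \eqref{growth}.

By \eqref{transfer}, \eqref{growth} and Claim~\ref{split}(iii), for fixed $i\ge1$ and $k$ we have
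\begin{equation}\label{approx}
\lambda(\cH_i(\x;M)_k)=\sum_\nu\lambda(\cH_{i+j_\nu+s}(\y;E_\nu)_k)+O(m^{s-1}).
\end{equation}
We apply $\Delta^{d+1}$ with respect to $k$, at a value $k\ge d+1$. The filtration of $A/I^k$ shows that
$$\lambda(M/Q_m^kM)-\sum_{i\ge1}(-1)^{i-1}\lambda(\cH_i(\x;M)_k)$$
is a constant multiple of $\binom{k+d-1}{d}$, so $\Delta^{d+1}$ kills it. By Lemma~\ref{zero}(2), replacing $\y$ by $\f$ in \eqref{approx} changes each length by a polynomial in $k$ of degree less than $d$, which $\Delta^{d+1}$ also kills. Finally, $\cH_{i+j_\nu+s}(\f;E_\nu)=0$ unless $i=1$ and $j_\nu=j$, because $\f$ has only $q$ elements. Hence Proposition~\ref{hilbert} gives
$$\Delta^{d+1}\lambda(M/Q_m^kM)=m^s\,\Delta^{d+1}w(k)\sum_{j_\nu=j}\lambda(B_\nu/({\bf v}))+O(m^{s-1}).$$

By the same proposition, $(1-z)^{d+1}\sum w(k)z^k$ is a polynomial of degree greater than $n$. So there is $k>n$ with $\Delta^{d+1}w(k)\ne0$. For this $k$ and for large $m$ we get $\Delta^{d+1}\lambda(M/Q_m^kM)\ne0$. The Hilbert-Samuel polynomial has degree at most $d$, so $\pn(Q_m;M)\ge k-d>n-d$. Since $n$ is arbitrary, (2) follows.
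\end{proof}

\begin{thm}\label{main}
Let $R$ be a local ring of dimension $d\ge1$, and let $M$ be a finitely generated $R$-module. Each of the invariants
$$\rt(Q;M),\qquad\reg\cR(Q;M),\qquad\pn(Q;M)$$
is bounded above on the set of parameter ideals $Q$ of $R$ if and only if $p_R(M)\le1$. In that case all three are at most $(\delta(M)+2)^\gamma$, where $\gamma$ depends only on $d$.
\end{thm}

\begin{proof}
If $p_R(M)\le1$, use Theorem~\ref{bounded} and Remark~\ref{compare}. If $p_R(M)\ge2$, use Theorem~\ref{unbounded}, noting that a minimal relation of degree $n$ forces $\reg\cR(Q;M)\ge n-1$.
\end{proof}

This proves Theorem~\ref{intro-main}, and Corollary~\ref{intro-cor} follows from the equality $p(R)=\dim\NCM(R)$ recalled in the introduction. We close with an extension of Wang's theorem on two-dimensional rings.

\begin{cor}\label{small}
Suppose that $\hat R$ is equidimensional and satisfies Serre's condition $(S_k)$, and that $\dim R\le k+2$. Then $R$ has bounded relation type. In particular, this holds for formally unmixed local rings of dimension at most three and for excellent normal local domains of dimension at most four.
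\end{cor}

\begin{proof}
Every prime in $\NCM(\hat R)$ has height at least $k+1$, so $p(R)=\dim\NCM(\hat R)\le1$.
\end{proof}

Both particular cases are sharp. Example~\ref{domain} is a complete domain of dimension four. If $R_0$ is a three-dimensional complete normal domain which is not CM, then $R_0[[a,b]]$ is a normal domain of dimension five with two-dimensional non-CM locus, so it does not have bounded relation type.

\end{document}
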